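\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\mathrm{Re}}
\begin{document}

\title{Rare regions in a density-functional model of glass-forming liquids:
needle-shaped islands and a sharp onset of stretched relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka proposed that locally favored structures act on density ordering as quenched disorder and produce a Griffiths-like regime. We solve the linear rare-region problem of his Hamiltonian rigorously at weak disorder, keeping the nonzero ordering wavenumber. We obtain the exact exponential rate for the density of unstable islands throughout the Griffiths interval, and prove that an island is a single needle. For harmonic, nonconserved dynamics we obtain the whole crossover from exponential to Kohlrausch decay. In three dimensions, and in no other dimension $d\ge2$, stretching sets in at a sharp nonzero time, which we find in closed form. Beyond this time the effective Kohlrausch exponent is less than $1$ and tends to $1/2$.
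\end{abstract}
\maketitle

Rare regions are a standard explanation of slow relaxation in disordered matter. Tanaka \cite{Tanaka} applied it to supercooled liquids by treating locally favored structures as impurities in a density functional. He argued that ordered islands appear between the ordering temperatures $T_m^*$ and $T_m^*(\bar S)$ of the clean and the diluted liquid, and that they cause a decay $\exp[-(t/\tau_\alpha)^{\beta_K}]$. Neither the number of islands nor $\beta_K$ was calculated.

The relevant quantitative work falls into two classes. (i) For ordering at zero wavenumber the theory is well developed. In the linear problem the optimal region is a ball and $\beta_K=d/(d+2)$ \cite{DV,FL}, a law that has been applied to glasses \cite{Phillips}. The weak-disorder crossover is also known \cite{MW}. Activated Ising dynamics gives a slower law \cite{CMM}, and the ferromagnetic scalar model has no spin-glass phase \cite{KRSZ}. (ii) Much less is known when the soft modes fill a curve or a surface in wavevector space. Klopp and Wolff \cite{KW} determined Lifshitz exponents at degenerate band edges in $d=2$, which fixes the double logarithm of the density of states. Tail states near a ring of minima have also been treated by the nonrigorous optimal-fluctuation method \cite{MR}.

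A liquid belongs to class (ii), since its soft modes lie on the sphere $|k|=q_0$. Reference \cite{Tanaka} places it in class (i) by coarse graining. The first question is therefore {\it whether the sphere of soft modes changes the rare regions}.

The purpose of this Letter is to show that it does, and to replace the analogy with magnets by exact asymptotic formulas. To our knowledge, these are the first exact rate functions and the first shape theorem for class (ii).

We begin with the model. In dimension $d\ge2$ the Hamiltonian of \cite{Tanaka}, in units of $k_BT$ and with $\phi=\delta\rho$, is
\begin{equation}
\int\Big\{\tfrac12\phi\big[\tau+K(|\nabla|-q_0)^2-c_2S\big]\phi-\tfrac f3\phi^3+\tfrac g4\phi^4-c_1S\phi\Big\}\,dr. \label{model}
\end{equation}
We take $S(r)=\sum_iw(r-r_i)$, where the $r_i$ are Poisson points of density $n=\bar S$. The shape $w\ge0$ of one structure is smooth, radial and compactly supported, with $\int w=1$. The glass-forming sign of the coupling is $\gamma=-c_2>0$. We choose units with $K=q_0=1$ and put
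\[
B=|\nabla|-1,\qquad H=B^2+\gamma S .
\]
Let $N(E)$ be the integrated density of states of $H$, that is, the mean trace per unit volume of its spectral projector on $[0,E]$ \cite{PF}. We study three quantities.

(a) For $c_1=0$ and any $f,g$, the uniform liquid is a stationary point of (\ref{model}) with Hessian $\tau+H$. Its density of unstable modes is $N(-\tau)$. The clean liquid loses stability at $\tau=0$ and the uniformly diluted one at $\tau=-n\gamma$. The mean-field Griffiths interval is thus $\tau=-xn\gamma$ with $0<x<1$.

(b) For $f=c_1=0$ and $g>0$, let $-e(\tau)$ be the mean minimum of (\ref{model}) per unit volume, over fields supported in a large cube. Either the upper or the lower infinite-volume limit may be used.

(c) For $f=g=0$, $\tau\ge0$ and any $c_1$, consider Langevin dynamics with a constant kinetic coefficient $\Gamma$, which we set to $1$. This replaces the operator $-\Gamma_0\nabla^2$ of \cite{Tanaka} by its value on the sphere. The disorder-averaged local response is $e^{-\tau t}\Phi(t)$, where
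\[
\Phi(t)=\int e^{-tE}\,dN(E).
\]

We let $\gamma\to0$ at fixed $n$ and $w$. Write $r=(y,z)\in\mathbb R^{d-1}\times\mathbb R$ and define
\[
L=(n\gamma)^{-1/2},\qquad \nu=\frac{d+1}2,\qquad \Omega=L^\nu,\qquad \kappa=\int w(r)\cos 2z\,dr .
\]
Thus $\Omega$ is the volume of a needle of length $L$ and width $\sqrt L$. Let
\[
D=-i\partial_z-\tfrac12\Delta_y ,
\]
the operator familiar from amplitude equations \cite{NWS}. With $\Psi(a)=e^{-a}-1+a$, set
\[
\Psi_\kappa(a)=\int_0^{2\pi}\Psi\big(a(1+\kappa\cos\theta)\big)\frac{d\theta}{2\pi}=e^{-a}I_0(\kappa a)-1+a,\qquad
Y_u(s)=\int\Psi_\kappa(s|u|^2),
\]
where $I_0$ is the modified Bessel function. Our two scaling functions are
\begin{align}
J(x)&=\inf_uJ(x;u),\qquad J(x;u)=\sup_{s\ge0}\big\{s(1-x+\|Du\|^2)-Y_u(s)\big\},\label{J}\\
F(s)&=\inf_u\big\{s(1+\|Du\|^2)-Y_u(s)\big\}.\label{F}
\end{align}
Unmarked norms are $L^2$ norms. The infima run over complex $u$ with $\|u\|=1$ and $Du\in L^2$.

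{\it Result 1. Let $0<x<1$. Then $0<J(x)<\infty$, the infimum in (\ref{J}) is attained, and
\begin{equation}
\lim_{\gamma\to0}\frac{\ln N(xn\gamma)}{n\Omega}=\lim_{\gamma\to0}\frac{\ln e(-xn\gamma)}{n\Omega}=-J(x).\label{R1}
\end{equation}
Further, condition on the event that $H$, restricted to functions supported in a ball of radius $L^2$, has an eigenvalue at most $xn\gamma$. For each $\epsilon>0$ there is a finite set of minimizers of (\ref{J}), independent of $\gamma$, with the following property. With probability tending to one, each real normalized lowest eigenfunction is within $L^2$ distance $\epsilon$ of
\begin{equation}
\cN u=\sqrt{2/\Omega}\;\re\big[e^{iz}u(y/\sqrt L,z/L)\big]\label{needle}
\end{equation}
for some $u$ in this set and some choice of Cartesian coordinates.}

{\it Result 2. For every $s>0$,}
\begin{equation}
\lim_{\gamma\to0}\frac{\ln\Phi(s\,n\Omega L^2)}{n\Omega}=-F(s).\label{R2}
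\end{equation}

{\it Result 3. The function $F$ is positive and concave on $(0,\infty)$. With $\beta_d=(d+1)/(d+5)$, the ratio $F(s)/s^{\beta_d}$ is nondecreasing and bounded. The effective exponent $\beta_K(s)=sF'(s)/F(s)$, with either one-sided derivative, lies in $[\beta_d,1]$ and tends to $\beta_d$ as $s\to\infty$. If $d\ne3$, then $F(s)<s$ for all $s>0$. If $d=3$, then}
\begin{equation}
F(s)=s\quad\hbox{\it if and only if}\quad s\le s_c=\frac8{2+\kappa^2}.\label{R3}
\end{equation}

The proofs rest on five statements, (A)--(E). The first three are deterministic and concern sequences indexed by $L\to\infty$; we suppress the index. Constants $c,C$ are positive and independent of $L$.

First we explain how a needle is detected. Call a sequence of real functions $\phi$ {\it admissible} if $\|\phi\|+L\|B\phi\|$ is bounded. A {\it frame} is a choice of Cartesian coordinates for each $L$. In a frame, let
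\[
Tu=\Omega^{-1/2}e^{iz}u(y/\sqrt L,z/L),\qquad Z_M=\{|y|\le M\sqrt L,\ |z|\le ML\}.
\]
Then $T$ is unitary and $\cN u=\sqrt2\,\re\,Tu$. A {\it profile} of $\phi$ is a weak limit of $\sqrt2\,T^*\phi$ along a subsequence, to which we then pass.

The operator $T^*LBT$ is the Fourier multiplier
\[
m_L(\eta,\zeta)=L\Big(\sqrt{|\eta|^2/L+(1+\zeta/L)^2}-1\Big).
\]
It converges pointwise to the symbol $\zeta+|\eta|^2/2$ of $D$, and $|m_L|\le|\eta|^2+2|\zeta|+\zeta^2$. Hence $\|LB\cN v-\cN Dv\|\to0$ for Schwartz functions $v$. By the Riemann--Lebesgue lemma, $\cN v$ has profile $v$ and $\|\cN v\|\to\|v\|$ for every $v\in L^2$. If an admissible $\phi$ has profile $u$, then $\langle\phi,\cN v\rangle\to\re\langle u,v\rangle$, and $LB\phi$ has profile $Du$. It follows that
\begin{equation}
\|u\|\le\liminf\|\phi\|,\qquad\|Du\|\le\liminf L\|B\phi\|,\label{lsc}
\end{equation}
and that $\|\phi-\cN u\|\to0$ if $\|\phi\|\to\|u\|$.

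For $u\in C_c^\infty$, the function $\Omega\,w*(\cN u)^2$ is supported in a volume $O(\Omega)$. It equals $|u|^2+\kappa\,\re(e^{2iz}u^2)+O(L^{-1/2})$, with $u$ evaluated at the scaled point. Averaging over the fast phase gives
\begin{equation}
\frac1\Omega\int\Theta\big(s\Omega\,w*(\cN u)^2\big)\longrightarrow\int\!\!\int_0^{2\pi}\Theta\big(s|u|^2(1+\kappa\cos\theta)\big)\frac{d\theta}{2\pi}\label{avg}
\end{equation}
for every Lipschitz $\Theta$ with $\Theta(0)=0$. By density, (\ref{avg}) holds for all $u\in L^2$.

(A) {\it If an admissible $\phi$ has profile $u$, then $\int_{Z_M}(\phi-\cN u)^2\to0$ for every $M$.}

It suffices to show that $\limsup\|\phi\|_{L^2(Z_M)}\le\sqrt2\|u\|$. Indeed, we can then apply this bound to $\phi-\cN v$ and let the Schwartz function $v$ tend to $u$.

Fix a large $A$ and split $\phi$ into three parts in Fourier space. The part with $|B|>A/L$ has norm at most $C/A$.

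The second part has $|B|\le A/L$ and $|k_y|>A^2/\sqrt L$. Divide it into $d-1$ pieces, in each of which one component of $k_y$, say $k_1$, exceeds $A^2/\sqrt{dL}$ in modulus. When the other components of $k$ are fixed, $k_1^2$ lies in an interval of length $4A/L$. So $k_1$ lies in a set of measure at most $C/(A\sqrt L)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the squared norm of the piece on any hyperplane $y_1=\mathrm{const}$ is at most $C/(A\sqrt L)$. Its squared norm on $Z_M$ is therefore at most $CM/A$.

The third part consists of two complex conjugate polar caps. After applying $T^*$, the upper cap has its spectrum in a uniformly bounded set whose indicator converges almost everywhere. It therefore converges pointwise and boundedly to a function of norm at most $\|u\|/\sqrt2$. Adding the two caps and letting $A\to\infty$ proves (A).

(B) {\it Let $\phi$ be admissible, $0\le W\le1$ and $\int W^2=O(\Omega)$. Then $\int W\phi^2\to0$ if either $\int W^2=o(\Omega)$, or all profiles of $\phi$ in all frames vanish.}

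Here we follow the method used for refined restriction estimates \cite{FLS}. Fix $q$ with $(d+2)/d<q<(d+1)/(d-1)$. Put $\sigma=(d+1)/q-(d-1)>0$, $1/q'=1-1/q$ and $q_*=\min(q,q')>1$. We use two published estimates.

For the first, let $Q_0$ be a sufficiently small cube centered at $0\in\mathbb R^{d-1}$, and let
\[
\mathcal Ra(y,z)=\int a(k')\,e^{i(y\cdot k'+z\sqrt{1-|k'|^2})}\,dk'.
\]
For dyadic subcubes of $Q_0$ of side $\alpha$, write $Q\sim Q'$ if they do not touch but their parents do. Tao's bilinear theorem for elliptic surfaces \cite{Tao}, with the parabolic rescaling of \cite{TVV}, states that
\begin{equation}
\|\mathcal Ra\,\mathcal Ra'\|_q\le C\alpha^{-\sigma}\|a\|\,\|a'\|\label{bil}
\end{equation}
when $a,a'$ are supported in $Q\sim Q'$. The second estimate is Lemma 6.1 of \cite{TVV}, applied in $y$ and integrated in $z$ by Minkowski's inequality. If the functions $h_j$ have $k'$-spectra in congruent cubes whose doubles have bounded overlap, then
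\begin{equation}
\Big\|\sum_jh_j\Big\|_q\le C\Big(\sum_j\|h_j\|_q^{q_*}\Big)^{1/q_*}.\label{orth}
\end{equation}

As before, we may discard the part of $\phi$ with $|B|>A/L$. Divide the remaining shell by finitely many fixed convex cones, so narrow that each piece lies over $Q_0$ in suitable coordinates. Let $h$ be the part of $\phi$ in one piece. For any $\epsilon>0$, H\"older's inequality on $\{W>\epsilon\}$ gives
\[
\int W|h|^2\le\epsilon\|h\|^2+\Big(\epsilon^{-2}\int W^2\Big)^{1/q'}\|h^2\|_q .
\]
So we must show that $\Omega^{1/q'}\|h^2\|_q$ is bounded, and that it tends to zero when all profiles vanish.

Let $h_Q$ be the part of $h$ with $k'\in Q$. The shell is foliated by translates of the sphere along the $k_z$ axis, through distances $O(A/L)$. Applying (\ref{bil}) to pairs of leaves, and then the Cauchy--Schwarz inequality, we get
\[
\|h_Qh_{Q'}\|_q\le CAL^{-1}\alpha^{-\sigma}\|h_Q\|\,\|h_{Q'}\|\qquad(Q\sim Q').
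\]
Choose a dyadic side $\alpha_0$ within a factor $2$ of $M/\sqrt L$. Then $h^2$ is the sum of $h_Qh_{Q'}$ over the pairs $Q\sim Q'$ of side at least $\alpha_0$, plus the sum over touching or equal cubes of side $\alpha_0$. Since $\sigma/2-1=-\nu/q'$, the first sum has $L^q$ norm at most $CAM^{-\sigma}\Omega^{-1/q'}$.

For the second sum put $\mu_Q=\Omega\|h_Q\|_\infty^2$. The spectrum of $h_Q$ has volume at most $C_{A,M}/\Omega$, so $\mu_Q\le C_{A,M}\|h_Q\|^2$. The numbers
\[
\Omega^{1/q'}\|h_Q\|_{2q}^2\le\|h_Q\|^{2/q}\mu_Q^{1/q'}
\]
thus have sum at most $C_{A,M}$ and maximum at most $C\max\mu_Q^{1/q'}$. Now (\ref{orth}) yields
\[
\Omega^{1/q'}\|h^2\|_q\le CAM^{-\sigma}+C_{A,M}\big(\max_Q\mu_Q\big)^{(1-1/q_*)/q'} .
\]
The right side is bounded. Since $M$ is arbitrary, it remains to show that $\max\mu_Q\to0$ when all profiles vanish.

Suppose instead that $\Omega|h_Q(r_0)|^2\ge c$ along a subsequence, where $Q$ and $r_0$ depend on $L$. Take the frame with origin $r_0$ and $z$ axis along a wavevector in the spectrum of $h_Q$. Up to a constant, $\Omega^{1/2}h_Q(r_0)$ is the integral of $\widehat{T^*\phi}$ over a subset of a fixed ball. This subset is the intersection of a convex set with $\{|m_L|\le A\}$. By Blaschke's selection theorem, its indicator converges in $L^2$ along a further subsequence. Hence $\phi$ has a nonzero profile. This proves (B).

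Next we find the least cost of a depletion of impurities that binds a state. For $0\le U\le1$ let $\psi(U)=U+(1-U)\ln(1-U)$. We shall use
\begin{equation}
\psi(U)\ge U^2/2,\qquad Ua\le\psi(U)+\Psi(a)\quad(a\ge0).\label{young}
\end{equation}

(C) {\it Let $0\le U\le1$ and $\Omega^{-1}\int\psi(U)\to\cC<\infty$. Put $W=w*U$ and $\cE(\phi)=L^2\|B\phi\|^2-\int W\phi^2$. Suppose that real unit vectors $\phi$ satisfy $\limsup\cE(\phi)\le x-1$. Then $\cC>0$ and $\cC\ge J(x)$. If $\cC=J(x)$, then along a subsequence $\|\phi-\cN u\|\to0$ in some frame, where $u$ minimizes (\ref{J}).}

Suppose that in some frame a unit vector $u$ and a number $x'<1$ satisfy
\begin{equation}
\liminf\int W(\cN u)^2\ge1-x'+\|Du\|^2.\label{bind}
\end{equation}
With $a=s\Omega\,w*(\cN u)^2$ we have $s\int W(\cN u)^2=\Omega^{-1}\int Ua$. The contribution from outside $Z_M$ is uniformly small for large $M$. Inside $Z_M$ we use (\ref{young}) and (\ref{avg}). Optimizing over $s$ gives
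\begin{equation}
\cC\ge\lim_{M\to\infty}\liminf_{L\to\infty}\frac1\Omega\int_{Z_M}\psi(U)\ge J(x';u).\label{cost}
\end{equation}

To find such a $u$, let $\lambda_L\ge-1$ be the infimum of $\cE$ over unit vectors. We may assume that $\lambda_L\to\lambda\le x-1$. Choose real unit vectors $\phi_1$ with $\cE(\phi_1)-\lambda_L\to0$. They are admissible, and $\liminf\int W\phi_1^2\ge1-x$. Since $\int W^2\le2\int\psi(U)$, statement (B) shows that $\cC>0$ and that $\phi_1$ has a profile $u_1\ne0$ in some frame.

The quadratic form $\cE-\lambda_L$ is nonnegative. By the Cauchy--Schwarz inequality, its value on the pair $(\phi_1,\cN v)$ tends to zero for Schwartz $v$. Together with (A), this gives
\[
\lim\int W\,\cN u_1\,\cN v=\re\langle Du_1,Dv\rangle-\lambda\,\re\langle u_1,v\rangle .
\]
Let $v\to u_1$ in the graph norm of $D$. We see that $u_1/\|u_1\|$ satisfies (\ref{bind}) with $x'=x$. Thus $\cC\ge J(x)$.

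Now let $\cC=J(x)$. Then (\ref{cost}) is an equality in this frame, so
\[
\lim_{M\to\infty}\limsup_{L\to\infty}\frac1\Omega\int_{Z_M^c}W^2=0 .
\]
By (B) and a diagonal argument, $\int_{Z_M^c}W\phi^2$ vanishes in the same double limit. Let $u$ be a profile of $\phi$ in this frame. From (A) and (\ref{lsc}),
\[
\liminf\int W(\cN u)^2=\liminf\int W\phi^2\ge1-x+\|Du\|^2 .
\]
Hence $0<\|u\|\le1$, and $\hat u=u/\|u\|$ satisfies (\ref{bind}) with $1-x'=(1-x)/\|u\|^2$. Therefore
\[
J(x';\hat u)\le\cC\le J(x;\hat u),\qquad x'\le x.
\]
But $J(x;\hat u)$ is a convex function of $1-x+\|D\hat u\|^2$ that vanishes at zero, and $\cC>0$. This forces $x'=x$. So $\|u\|=1$ and $J(x;u)=J(x)$, which proves (C).

We now turn to the disorder. Fix a sequence $x_L\to x$. A {\it low state} is a real unit vector $\phi$, supported in the ball $\Lambda$ of radius $L^2$ about the origin, with $L^2\langle\phi,H\phi\rangle\le x_L$. Let $P_L$ be the probability that a low state exists. Let $\tilde{\mathbb P}$ and $\tilde{\mathbb E}$ denote probability and expectation conditioned on this event.

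(D) {\it There is a random function $U$, with $0\le U\le1$, such that
\[
n\,\tilde{\mathbb E}\int\psi(U)\le(1+o(1))|\ln P_L| .
\]
On an event of $\tilde{\mathbb P}$-probability tending to one, all low states satisfy $\cE(\phi)\le x-1+o(1)$, with a nonrandom error term.}

This is a mean-field reduction in the spirit of nonlinear large deviations \cite{NLD}. Cover the ball $\Lambda$, enlarged by the range of $w$, by disjoint cubic cells of side $\epsilon=1/\ln L$, and number the cells. Let $\omega_j=1$ if cell $j$ contains an impurity, and $\omega_j=0$ otherwise. Without conditioning, the $\omega_j$ are independent with mean $p=1-e^{-n\epsilon^d}$. Define
\[
p_j=\tilde{\mathbb E}(\omega_j\mid\omega_1,\dots,\omega_{j-1}),\qquad U_j=\max(1-p_j/p,0),
\]
and let $U=U_j$ on cell $j$ and $U=0$ elsewhere.

The conditioned law has relative entropy $|\ln P_L|$, and passing to the $\omega_j$ cannot increase it. By the chain rule for entropy,
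\[
|\ln P_L|\ge\tilde{\mathbb E}\sum_j\Big[p_j\ln\frac{p_j}p+(1-p_j)\ln\frac{1-p_j}{1-p}\Big]\ge p\,\tilde{\mathbb E}\sum_j\psi(U_j).
\]
In the last step we bounded the second term in brackets below by $p-p_j$. Since $p\sim n\epsilon^d$, the first claim follows.

For the second claim, let $\mathcal G$ be the compression to $L^2(\Lambda)$ of the projector on $|B|\le L^{-1/2}$. Its kernel is at most $CL^{-1/2}$ on the diagonal. Let $\Pi$ be the spectral projector of $\mathcal G$ on $[\frac12,1]$. Then $\Pi\le2\mathcal G$, so $\Pi$ has rank at most $CL^{2d}$. For large $L$, every low state satisfies
\[
\|\phi-\Pi\phi\|^2\le2\langle\phi,(1-\mathcal G)\phi\rangle\le2L\|B\phi\|^2\le2/L .
\]
Let $w_j(r)$ be the infimum of $w(r-r')$ over $r'$ in cell $j$. Then $S\ge\sum_j\omega_jw_j$ and $\sum_jw_j\le C\epsilon^{-d}$. The matrices $X_j=\Pi w_j\Pi$ are nonnegative, and
\[
\|X_j\|\le2\,\mathrm{tr}(w_j\mathcal G)\le CL^{-1/2},\qquad \Big\|\sum_jX_j^2\Big\|\le CL^{-1/2}\epsilon^{-d}.
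\]

We use the matrix Azuma inequality \cite{Tropp}. It concerns Hermitian martingale differences of size $m$ whose squares are bounded by fixed matrices $X_j^2$. Their sum has an eigenvalue above $\delta$ with probability at most $m\exp(-\delta^2/8\|\sum X_j^2\|)$. Under $\tilde{\mathbb P}$, the matrices $(p_j-\omega_j)X_j$ are such differences. For $\delta=L^{-1/5}$ the bound is $CL^{2d}\exp(-c\epsilon^dL^{1/10})$, which tends to zero.

Outside this exceptional event, every low state satisfies
\[
L^2\gamma\int S\phi^2\ge\frac1n\sum_j\omega_j\int w_j\phi^2\ge\frac1n\sum_jp_j\int w_j\phi^2-o(1)\ge1-\int W\phi^2-o(1).
\]
In the middle step, replacing $\phi$ by $\Pi\phi$ costs $O(\epsilon^{-d}L^{-1/2})$. The last step uses $p_j\ge p(1-U_j)$ and a Riemann sum for $w$, whose error is $O(\epsilon)$ uniformly. This proves (D).

For the opposite bound we need the dilation $u_\ell=\ell^{-\nu/2}u(y/\sqrt\ell,z/\ell)$, which preserves the norm and satisfies
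\begin{equation}
\|Du_\ell\|=\|Du\|/\ell,\qquad Y_{u_\ell}(s)=\ell^\nu Y_u(s\ell^{-\nu}).\label{dil}
\end{equation}

(E) {\it We have $J(x)<\infty$. For every $\epsilon>0$ there are $x'<x$ and a unit vector $u\in C_c^\infty$ such that, for large $L$, the function $\phi=\cN u$ satisfies $L^2\langle\phi,H\phi\rangle\le x'\|\phi\|^2$ with probability at least $\exp[-n\Omega(J(x)+2\epsilon)]$.}

By dilation there is a unit vector $u\in C_c^\infty$ with $\|Du\|^2\le x$. Since $a-\Psi_\kappa(a)\le1$, its value $J(x;u)$ is at most the volume of its support. So $J(x)$ is finite.

For any unit vector $u$, the derivative $Y_u'$ increases continuously from $0$ to $1$. The number $J(x;u)$ is the Legendre transform of $Y_u$ at $b=1-x+\|Du\|^2$, so it is finite only if $b\le1$. Take a nearly optimal $u$ and dilate it by $\ell$ slightly above $1$. This multiplies the Legendre transform by $\ell^\nu$. It also lowers $b$ to some $b_\ell<b$, because $D$ has no kernel in $L^2$. Choose $s$ with $b_\ell<Y_{u_\ell}'(s)<b$. Approximating $u_\ell$ in the graph norm, we obtain a unit vector $u\in C_c^\infty$ with
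\[
\|Du\|^2+1-Y_u'(s)<x,\qquad sY_u'(s)-Y_u(s)<J(x)+\epsilon .
\]

Put $a=s\Omega\,w*\phi^2$ and consider the Poisson process of intensity $ne^{-a}$. Under its law, the potential energy
\[
L^2\gamma\int S\phi^2=(ns\Omega)^{-1}\sum_ia(r_i)
\]
has variance $O(1/\Omega)$, and its mean tends to $1-Y_u'(s)$ by (\ref{avg}). The logarithm of the density of this law with respect to the original one is $n\int(1-e^{-a})-\sum_ia(r_i)$. It has variance $O(\Omega)$ and mean
\[
n\int\big[1-(1+a)e^{-a}\big]=n\Omega\big[sY_u'(s)-Y_u(s)+o(1)\big].
\]
Chebyshev's inequality and a change of measure give (E).

We can now prove Result 1. Put $\cC_L=\Omega^{-1}\int\psi(U)$, with $U$ from (D). By (D) and (E),
\[
\tilde{\mathbb E}\,\cC_L\le(1+o(1))\frac{|\ln P_L|}{n\Omega}\le J(x)+o(1).
\]
On the good event of (D) we have $\cC_L\ge J(x)-o(1)$ uniformly, since otherwise a sequence of realizations would contradict (C). Hence
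\begin{equation}
\ln P_L=-n\Omega\,[J(x)+o(1)],\label{PL}
\end{equation}
and $\cC_L\to J(x)$ in $\tilde{\mathbb P}$-probability. Applying (C) to good realizations with $\cC_L\to J(x)$ shows that $J(x)>0$ and that minimizers exist.

For the shape statement take $x_L=x$, and list a countable dense set of minimizers. Suppose the statement failed for every initial segment of the list. We could then choose good realizations with $\cC_L\to J(x)$ whose eigenfunctions are eventually at distance at least $\epsilon$ from each listed needle, in every frame. This contradicts the last part of (C).

It remains to pass from (\ref{PL}) to infinite volume. Take $E=xL^{-2}$ and $x_L=x+L^{-1/2}$. Choose a smooth real $\chi$ supported in $\Lambda$, with $\|\chi\|=1$ and $\|\nabla\chi\|\le CL^{-2}$. Let $\chi_{r_0}$ be its translate by $r_0$. The form $\int\|B(\chi_{r_0}\phi)\|^2dr_0$ has the symbol $(|k|-1)^2$ convolved with the probability density $|\hat\chi|^2$. By Minkowski's inequality this symbol is at most $\big(\big||k|-1\big|+\|\nabla\chi\|\big)^2$. Therefore
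\[
\int\langle\chi_{r_0}\phi,H\chi_{r_0}\phi\rangle\,dr_0\le(1+L^{-1})\langle\phi,H\phi\rangle+CL^{-3}\|\phi\|^2 .
\]
Let $\xi(r)$ be the integral of $\chi_{r_0}(r)^2$ over those $r_0$ for which the ball $\Lambda+r_0$ supports a low state. This field is stationary, takes values in $[0,1]$, and has mean $P_L$. The left side above is at least $x_LL^{-2}\int(1-\xi)|\phi|^2$. So for large $L$,
\begin{equation}
H\ge E+\tfrac12L^{-5/2}-L^{-2}\xi .\label{loc}
\end{equation}

Let $\Pi_E$ be the spectral projector of $H$ on $[0,E]$, and let $R$ be the projector on $|k|\le2$. A unit vector in the range of $\Pi_E$ has $\int\xi|\phi|^2\ge\frac12L^{-1/2}$ by (\ref{loc}). It also has $\|\phi-R\phi\|\le\|B\phi\|\le1/L$. Hence
\[
\Pi_ER\xi R\Pi_E\ge\tfrac14L^{-1/2}\Pi_E .
\]
The mean trace per unit volume, $\cT$, satisfies $\cT(XX^*)=\cT(X^*X)$ for stationary random operators. With $X=\Pi_ER\xi^{1/2}$ we obtain
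\[
N(E)\le4L^{1/2}\,\cT(\xi^{1/2}R\,\xi^{1/2})=CL^{1/2}P_L .
\]
Conversely, on the event in (E) the normalized trial state has $\langle\phi,\Pi_E\phi\rangle\ge1-x'/x$. So $|\Lambda|N(E)$ is at least $1-x'/x$ times the probability of that event. This proves (\ref{R1}) for $N$.

For the nonlinear energy, insert (\ref{loc}) in (\ref{model}) with $\tau=-E$ and minimize pointwise. This gives $e\le P_L/(4gL^4)$. For the reverse bound, pack the cube with disjoint translates of $\Lambda$. In each translate where the event in (E) occurs, place the trial needle with its optimal amplitude. Each needle lowers the energy by at least $c\Omega L^{-4}$. We give the needles independent random signs, so that the cross terms of the nonlocal operator $B^2$ average to zero. Thus $e$ is at least a constant times a power of $L$ times the probability in (E). Result 1 is proved.

Result 2 follows by Laplace's method, once we add two crude bounds. First, $N(E)\le C(1+E)^{d/2}$ for all $E$, by the trace argument with $\xi=1$ and the cutoff $|k|\le2+2\sqrt E$. Second, let $x>1$ and choose a unit vector $u\in C_c^\infty$ with $\|Du\|^2<x-1$. Under the original law, $L^2\langle\cN u,H\cN u\rangle\to\|Du\|^2+1<x$ in probability. Hence $N(xL^{-2})\ge c/|\Lambda|$.

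For a lower bound on $\Phi$, use $\Phi(t)\ge e^{-tE}N(E)$. For an upper bound, divide $0\le x\le1$ into finitely many short intervals. Apply (\ref{R1}) at the upper end of each interval but the last, and the first crude bound to all remaining energies. The limit in (\ref{R2}) then exists and equals minus
\begin{equation}
\min\Big\{s,\ \inf_{0<x<1}[sx+J(x)]\Big\}.\label{leg}
\end{equation}

This expression is at least $F(s)$: each $sx+J(x)$ is so by (\ref{J}), and $s\ge F(s)$ by dilation. For the converse, given $u$ put $x=1+\|Du\|^2-Y_u'(s)>0$. If $x<1$, the quantity in braces in (\ref{F}) equals $sx+J(x;u)$. If $x\ge1$, it is at least $sx\ge s$, because $Y_u(s)\le sY_u'(s)$. So (\ref{leg}) equals $F(s)$.

Finally we prove Result 3. Positivity of $F$ follows from (\ref{leg}), since $J$ is positive and nonincreasing. The function $G(a)=a-\Psi_\kappa(a)$ is concave, increasing and bounded by $1$. Thus $F$ is an infimum of concave functions vanishing at zero. So it is concave, and $F(s)/s$ is nonincreasing. Taking $\ell=s^{1/(\nu+2)}$ in (\ref{dil}), and noting that $\beta_d=\nu/(\nu+2)$, we find
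\[
\frac{F(s)}{s^{\beta_d}}=\inf_u\Big\{\|Du\|^2+\int G\big(s^{1-\beta_d}|u|^2\big)\Big\}.
\]
The right side is nondecreasing in $s$, and any compactly supported $u$ bounds it. The two monotonicities give $\beta_d\le\beta_K\le1$. Moreover $F(\lambda s)/F(s)\to\lambda^{\beta_d}$ as $s\to\infty$. Bounding $F'$ by difference quotients and letting $\lambda\to1$ gives $\beta_K(s)\to\beta_d$.

The inequality $F(s)<s$ holds exactly when $Y_u(s)>s\|Du\|^2$ for some $u$. We use
\begin{equation}
\Psi_\kappa(a)\le\tfrac14(2+\kappa^2)a^2,\label{quad}
\end{equation}
in which the ratio of the two sides tends to $1$ as $a\to0$. In $d=2$, a large dilation makes $Y_{u_\ell}(s)$ of order $\ell^{-3/2}$, while $\|Du_\ell\|^2$ is of order $\ell^{-2}$. So $F(s)<s$.

For $d\ge3$ consider the Gaussian beam $u_0$, which solves $Du_0=0$ and has
\[
|u_0|^2=(\pi\varrho)^{-(d-1)/2}e^{-|y|^2/\varrho},\qquad\varrho=\ell+z^2/\ell .
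\]
The function
\begin{equation}
u=\sqrt\mu\,e^{-\mu|z|}u_0\label{beam}
\end{equation}
has $\|u\|=1$ and $\|Du\|=\mu$. Take $\ell=\mu^{2/(d-1)}$ and $\mu\to0$. Then $|u|\ge c$ on a set of volume $c\ell^\nu$, so $Y_u(s)\ge c\mu^{(d+1)/(d-1)}$ for fixed $s$. For $d\ge4$ this exceeds $s\mu^2$ when $\mu$ is small. So again $F(s)<s$.

In $d=3$ we claim the sharp inequality
\begin{equation}
\int|u|^4\le\tfrac12\|u\|^2\|Du\|^2.\label{GN}
\end{equation}
The sharp Strichartz inequality \cite{Foschi} states that $\int_{\mathbb R^3}|e^{iz\Delta_y/2}v|^4\le\frac12\|v\|^4$ for $v\in L^2(\mathbb R^2)$. Write
\[
u=(2\pi)^{-1/2}\int e^{i\lambda z}e^{iz\Delta_y/2}v_\lambda\,d\lambda,
\]
so that $\|u\|^2=\int\|v_\lambda\|^2d\lambda$ and $\|Du\|^2=\int\lambda^2\|v_\lambda\|^2d\lambda$. Minkowski's inequality gives
\[
\int|u|^4\le\frac1{8\pi^2}\Big(\int\|v_\lambda\|\,d\lambda\Big)^4 .
\]
As in Carlson's inequality, the Cauchy--Schwarz inequality with weight $\mu^2+\lambda^2$ gives
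\[
\Big(\int\|v_\lambda\|\,d\lambda\Big)^2\le\min_{\mu>0}\frac\pi\mu\big(\mu^2\|u\|^2+\|Du\|^2\big)=2\pi\|u\|\,\|Du\| .
\]
This proves (\ref{GN}). The constant is optimal, because the function (\ref{beam}) has
\[
\int|u|^4=\mu^2\int\frac{e^{-4\mu|z|}}{2\pi\varrho}\,dz\longrightarrow\frac{\mu^2}2\qquad(\ell\to0).
\]

By (\ref{quad}) and (\ref{GN}), $Y_u(s)\le(s^2/s_c)\|Du\|^2$. Hence $F(s)=s$ for $s\le s_c$. For $s>s_c$, choose $u$ with $\frac14s(2+\kappa^2)\int|u|^4>\|Du\|^2$ and dilate it. By (\ref{dil}) and dominated convergence, $\ell^2[Y_{u_\ell}(s)-s\|Du_\ell\|^2]$ has a positive limit as $\ell\to\infty$. Hence $F(s)<s$, and Result 3 is proved.

With units restored, these results have the following consequences for the three-dimensional model. (i) Throughout the Griffiths interval, an island is a needle of length of order $(K/\bar S|c_2|)^{1/2}$. Its width is of the order of the geometric mean of this length and $1/q_0$. It carries a single density wave, whose layers are normal to its axis. (ii) To leading order in the exponent, the response decays at the rate $\Gamma(\tau+\bar S|c_2|)$ of the uniformly diluted liquid until the time
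\begin{equation}
t_c=\frac{8K}{(2+\kappa^2)\,\Gamma q_0\bar S c_2^2},
\end{equation}
where $\kappa$ is the form factor of one structure at wavenumber $2q_0$. After $t_c$ it decays more slowly. (iii) At long scaled times $\Phi$ has Kohlrausch exponent $1/2$, in place of the value $3/5$ that holds for ordering at zero wavenumber.

The long-time exponent does not require weak disorder. Fix $\gamma$ and let $E\to0$. Since $H$ increases with the coupling, (\ref{loc}) for the coupling $2E/n$ also bounds $H$, and gives $N(E)\le\exp(-cE^{-\nu/2})$. Emptying one needle gives $N(E)\ge\exp(-CE^{-\nu/2})$. Hence $-\ln\Phi(t)$ lies between two constant multiples of $t^{\beta_d}$ for large $t$. We have not proved that the ratio converges at fixed $\gamma$.

Two lines of earlier work are especially close to ours. Merkl and W\"uthrich, and van den Berg, Bolthausen and den Hollander \cite{MW}, studied Brownian motion among weak traps, which is the case $q_0=0$. Their variational problems, like (\ref{F}), have the form found by Friedberg and Luttinger \cite{FL}, and show a threshold in every dimension $d\ge2$. Their proofs use the Feynman--Kac formula, which is unavailable here because $e^{-tB^2}$ does not preserve positivity. For a sphere of soft modes we find a threshold only in $d=3$. On the deterministic side, inequalities of the type (\ref{GN}) for a symbol vanishing on a sphere were studied in \cite{FJMM}. Lenzmann and Weth \cite{LW} showed that the corresponding ground states are not radial, using the needle-shaped trial functions known as Knapp's example. In the random problem, Result 1 shows that such functions are the only optimal fluctuations and determines their cost.

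The scope of the results is limited in three ways. The dynamical statements concern the far tail of the disorder-averaged response in harmonic, nonconserved dynamics, and so include neither hydrodynamic modes nor activated motion inside the Griffiths interval. The static statements are at the saddle-point level and assume $c_1=0$. We make no claim about the Vogel--Fulcher divergence or the spin-glass phase proposed in \cite{Tanaka}.

In summary, the number and shape of the unstable islands in Tanaka's model, and its harmonic relaxation function, are given exactly at weak disorder by the variational problems (\ref{J}) and (\ref{F}). The ordering wavenumber cannot be coarse grained away. It makes the islands needles, it changes the Kohlrausch exponent, and in three dimensions it fixes the time at which stretching begins.

\begin{thebibliography}{99}
\bibitem{Tanaka} H. Tanaka, J. Phys.: Condens. Matter {\bf 10}, L207 (1998); cond-mat/9706174.
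\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Comm. Pure Appl. Math. {\bf 28}, 525 (1975); A.-S. Sznitman, {\it Brownian Motion, Obstacles and Random Media} (Springer, 1998).
\bibitem{FL} R. Friedberg and J. M. Luttinger, Phys. Rev. B {\bf 12}, 4460 (1975).
\bibitem{Phillips} J. C. Phillips, Rep. Prog. Phys. {\bf 59}, 1133 (1996).
\bibitem{MW} F. Merkl and M. V. W\"uthrich, Stochastic Process. Appl. {\bf 96}, 191 (2001); M. van den Berg, E. Bolthausen and F. den Hollander, Probab. Theory Relat. Fields {\bf 132}, 163 (2005).
\bibitem{CMM} M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. {\bf 54}, 1321 (1985); F. Cesi, C. Maes and F. Martinelli, Commun. Math. Phys. {\bf 188}, 135 (1997).
\bibitem{KRSZ} F. Krzakala, F. Ricci-Tersenghi, D. Sherrington and L. Zdeborov\'a, J. Phys. A {\bf 44}, 042003 (2011).
\bibitem{KW} F. Klopp and T. Wolff, J. Anal. Math. {\bf 88}, 63 (2002).
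\bibitem{MR} V. V. Mkhitaryan and M. E. Raikh, arXiv:0807.2445.
\bibitem{PF} L. Pastur and A. Figotin, {\it Spectra of Random and Almost-Periodic Operators} (Springer, 1992). The operator $H$ is defined by its closed nonnegative quadratic form.
\bibitem{NWS} A. C. Newell and J. A. Whitehead, J. Fluid Mech. {\bf 38}, 279 (1969); L. A. Segel, {\it ibid.} {\bf 38}, 203 (1969).
\bibitem{FLS} R. L. Frank, E. H. Lieb and J. Sabin, arXiv:1603.07658; M. D. Blair and C. D. Sogge, arXiv:1510.07724. The first paper also treats concentration at antipodal points of the sphere, with a phase average like (\ref{avg}).
\bibitem{Tao} T. Tao, Geom. Funct. Anal. {\bf 13}, 1359 (2003); math/0210084. See Theorem 1.1 and its extension to positively curved surfaces in the concluding remarks.
\bibitem{TVV} T. Tao, A. Vargas and L. Vega, J. Amer. Math. Soc. {\bf 11}, 967 (1998).
\bibitem{NLD} S. Chatterjee and A. Dembo, Adv. Math. {\bf 299}, 396 (2016); R. Eldan, Geom. Funct. Anal. {\bf 28}, 1548 (2018); F. Augeri, Probab. Theory Relat. Fields {\bf 180}, 1 (2021).
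\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012), Theorem 7.1.
\bibitem{Foschi} D. Foschi, J. Eur. Math. Soc. {\bf 9}, 739 (2007); D. Hundertmark and V. Zharnitsky, Int. Math. Res. Not. {\bf 2006}, 34080.
\bibitem{FJMM} A. J. Fern\'andez, L. Jeanjean, R. Mandel and M. Mari\c{s}, arXiv:2010.01448.
\bibitem{LW} E. Lenzmann and T. Weth, arXiv:2110.10782.
\end{thebibliography}
\end{document}
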